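\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Categorification of half of quantum $gl(m|1)$]{A short proof of the categorification of the positive half of quantum $gl(m|1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defined}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{thm}{Theorem}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\f{\mathbf f}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\mc{\mathcal}
\def\mf{\mathfrak}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Res{\mathrm{Res}}
\def\Seq{\mathrm{Seq}}
\def\Sym{\mathrm{Sym}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khovanov and Sussan that their dg algebras
categorify the positive half of quantum $gl(m|1)$. It works over any field, includes the
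integral form, and uses neither root vectors nor crystal operators.
\end{abstract}

\maketitle
\baselineskip 14pt

\tableofcontents

\section{Introduction}

Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro1} introduced graded algebras, now
called quiver Hecke algebras, whose projective modules categorify the positive half of a
quantum group. For $\mf{gl}(m|1)$ one must also account for an odd generator with square
zero. Khovanov \cite{Kh} did this for $m=2$ by means of a differential. Khovanov and
Sussan \cite{KS} then defined dg algebras $R(\nu)$ for all $m$, and proved the following
result about the Grothendieck groups of their compact derived categories.

\begin{thm}
Over any ground field, induction and restriction make
$\Q(q)\otimes_{\Z[q,q^{-1}]}K_0(\oplus_\nu R(\nu))$ a twisted bialgebra isomorphic to
$\mc U_q^+(\mf{gl}(m|1))$. The isomorphism identifies $K_0(\oplus_\nu R(\nu))$ with the
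integral form generated by divided powers.
\end{thm}

The proof in \cite{KS}, which is the only earlier one we know, has two long parts. The
first finds the defining relations of $\mc U_q^+(\mf{gl}(m|1))$ by computing the
commutators, coproducts and inner products of root vectors and building a PBW basis. The
second develops crystal operators on simple dg modules, following \cite{GV,Kl1,KL}, to show
that their characters are linearly independent.

We replace each part by a direct argument. For the first, a missing relation of least
height would be a primitive element. The antipode gives an equation for its weight, a
$2\times2$ determinant gives inequalities, and together they leave no room for such an
element (Lemmas~\ref{antipode} and~\ref{inequality}). For the second, we cut a sequence of
colors into runs of equal colors. A permutation which fixes the sequence but mixes its runs
can be drawn so that it passes through a sequence with a longer run (Lemma~\ref{runs}). By
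triangularity, this gives a basis of $K_0(R(\nu))$ made of divided power monomials. The
basis theorem for $R(\nu)$ also becomes shorter, because a Clifford algebra absorbs all
the signs.

We use the definitions of \cite{KS} but none of its results. Apart from elementary algebra
and the bilinear form that enters the definition of $\mc U_q^+$, we quote three standard
facts, each stated where it is used: the description of compact dg modules, the basis
theorem for ordinary quiver Hecke algebras, and the description of the nil-Hecke algebra as
a matrix algebra. No categorification theorem and no presentation of a quantum group is
assumed.

\subsection{Other work on Serre relations and extremal words}

The presentation of $\mc U_q^+(\mf{gl}(m|1))$, which we recover in
Corollary~\ref{presentation}, is due to Yamane \cite{Ya}. Clark, Hill and Wang \cite{CHW}
study this algebra through quantum shuffles.

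Playing a quadratic equation for the weight of a relation against linear inequalities is
the method of Gabber and Kac \cite{GK}; see \cite{SV} for a quantum version. Our
Lemma~\ref{antipode} is a form of the known full twist condition on relations of Nichols
algebras, see Fang \cite{Fa}. Lemma~\ref{inequality} is an elementary variant of a growth
argument of Rosso \cite[Lemmas 14 and 19]{Ros}, which Andruskiewitsch and Schneider
\cite[Lemma 5.1]{AS} applied to primitive elements.

For ordinary quiver Hecke algebras it is known, as a consequence of the theory of crystal
operators, that a simple module is determined by an extremal word; see Kleshchev
\cite[Lemma 2.28]{Kl2}. Proposition~\ref{monomialbasis} obtains a statement of this kind
directly from the relations. Triangularity arguments with divided powers go back to Lusztig
\cite{Lu}, and were applied to projective modules in \cite[Section 11]{Gr} and \cite{KL}.

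Some steps are kept from the earlier proofs and are written out for completeness. The
induction on cones in Proposition~\ref{K0} is that of \cite[Section 3]{KS}; see Bondarko
\cite{Bo} for a general theory. Propositions~\ref{restriction} and~\ref{serre} are
calculations of \cite{KL}, as adapted in \cite{Kh,KS}. The Clifford algebra in
Proposition~\ref{basis} comes from Schur's spin representation of the symmetric group.

\subsection{Outline}

Section~\ref{bilinearform} gives a criterion for an ideal of the free algebra to be the
radical of the bilinear form. Section~\ref{dgalgebras} computes $K_0$ of a negative dg
algebra from its zeroth cohomology. Section~\ref{Rnu} recalls the algebras $R(\nu)$ and
describes their bases and the restriction functors. The theorem is proved in
Section~\ref{maintheorem}.

\section{Superalgebra $\f$ and the radical of its bilinear form}
\label{bilinearform}

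\subsection{Superalgebras $\f'$ and $\f$}

Fix $m\geq1$ and put $I=\{1,\dots,m\}$. The \emph{height} of a weight
$\nu=\sum_i\nu_i\,i\in\N[I]$ is $|\nu|=\sum_i\nu_i$. Define a symmetric bilinear pairing
and a bicharacter on $\N[I]$ by
\[
i\bullet j=\begin{cases}2&\text{if } i=j\neq m,\\ -1&\text{if } |i-j|=1,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad
\chi(\mu,\nu)=(-1)^{\mu_m\nu_m}q^{-\mu\bullet\nu}.
\]
Let $\f'$ be the free $\Q(q)$-algebra on generators $\theta_i$ of weight $i\in I$. For a
sequence $\bi=(i_1,\dots,i_n)$ write $\theta_\bi=\theta_{i_1}\cdots\theta_{i_n}$. For
homogeneous $u,v$ we write $\chi(u,v)$ for the value of $\chi$ on their weights. Give
$\f'\otimes\f'$ the twisted product
\[
(u_1\otimes u_2)(v_1\otimes v_2)=\chi(u_2,v_1)\,u_1v_1\otimes u_2v_2,
\]
and let $\Delta\colon\f'\to\f'\otimes\f'$ be the algebra homomorphism with
$\Delta(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$.

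There is a unique symmetric bilinear form on $\f'$ for which distinct weight spaces are
orthogonal, $(1,1)=(\theta_m,\theta_m)=1$, $(\theta_i,\theta_i)=(1-q^2)^{-1}$ for
$i\neq m$, and
\begin{equation}\label{adjoint}
(x,uv)=(\Delta(x),u\otimes v).
\end{equation}
Here tensors are paired factor by factor. The radical $\mc I$ of the form is a two-sided
ideal with $\Delta(\mc I)\subset\mc I\otimes\f'+\f'\otimes\mc I$; see \cite[Section 1.2]{Lu},
or \cite[Section 2]{AS} for an arbitrary symmetric bicharacter. As in \cite{KS}, the twisted
bialgebra $\mc U_q^+(\mf{gl}(m|1))$ is defined to be $\f=\f'/\mc I$.

Put $\mc A=\Z[q,q^{-1}]$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and
$\theta_i^{(n)}=\theta_i^n/[n]!$. The integral form ${}_{\mc A}\f$ is the $\mc A$-subalgebra
of $\f$ generated by the $\theta_i^{(n)}$. The \emph{Serre elements} of $\f'$ are
\begin{equation}\label{serreelements}
\begin{gathered}
\theta_m^2,\qquad\qquad \theta_i\theta_j-\theta_j\theta_i\quad(|i-j|>1),\\
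\theta_i^2\theta_j-[2]\theta_i\theta_j\theta_i+\theta_j\theta_i^2\quad(|i-j|=1,\ i\neq m).
\end{gathered}
\end{equation}

\subsection{Primitive elements and the radical $\mc I$}

\begin{defined}
An $\N[I]$-graded two-sided ideal $\mc N\subset\f'$ is \emph{admissible} if it is zero in
heights $0$ and $1$, contains the Serre elements, and satisfies
$\Delta(\mc N)\subset\mc N\otimes\f'+\f'\otimes\mc N$.
\end{defined}

In this subsection $\mc N$ is admissible and $B=\f'/\mc N$. The map $\Delta$ descends to
$B$. An element $x\in B$ is \emph{primitive} if $\Delta(x)=x\otimes1+1\otimes x$.

\begin{lemma}\label{antipode}
If $B_\nu$ contains a non-zero primitive element, then
\[
c(\nu):=\sum_{i\in I}\nu_i\,(\nu\bullet i-i\bullet i)=0.
\]
\end{lemma}

\begin{proof}
Define a linear map $S\colon\f'\to\f'$, the antipode, by
\[
S(\theta_{i_1}\cdots\theta_{i_n})
=(-1)^n\prod_{a<b}\chi(i_a,i_b)\;\theta_{i_n}\cdots\theta_{i_1}.
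\]
For a monomial of weight $\nu$ we have $2\sum_{a<b}i_a\bullet i_b=c(\nu)$. Hence $S^2$ acts
on $\f'_\nu$ by the scalar $q^{-c(\nu)}$.

Write $\Delta(u)=\sum u'\otimes u''$ with homogeneous factors. Since
$S(\theta_iu')=-\chi(\theta_i,u')S(u')\theta_i$, the map $a\otimes b\mapsto S(a)b$ kills
\[
\Delta(\theta_iu)=\sum\big(\theta_iu'\otimes u''+\chi(\theta_i,u')\,u'\otimes\theta_iu''\big).
\]
So every homogeneous $u$ of positive height satisfies
\begin{equation}\label{recursion}
S(u)=-u-{\sum}'S(u')u'',
\end{equation}
where the sum is over the terms in which both $u'$ and $u''$ have positive height. By
induction on height, \eqref{recursion} gives $S(\mc N)\subset\mc N$. Thus $S$ descends to
$B$, and \eqref{recursion} holds there. For primitive $x\in B_\nu$ it reads $S(x)=-x$.
Therefore $x=S^2(x)=q^{-c(\nu)}x$.
\end{proof}

\begin{lemma}\label{inequality}
If $|\nu|\geq2$ and $B_\nu$ contains a non-zero primitive element $x$, then
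$\nu\bullet i\leq0$ for all $i\neq m$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_i$ and $t=\nu\bullet i$. For $j\neq i$, the Serre relations express
$\theta^2\theta_j$ through $\theta\theta_j\theta$ and $\theta_j\theta^2$. Moving copies of
$\theta$ to the right in this way, we see that $B_{\nu+ni}$ is spanned by monomials
\[
\theta^{\epsilon_1}\theta_{j_1}\cdots\theta^{\epsilon_h}\theta_{j_h}\theta^k,
\qquad \epsilon_a\in\{0,1\},\quad j_a\neq i,\quad h=|\nu|-\nu_i.
\]
Hence $\dim B_{\nu+ni}\leq 2^hh!$ for all $n$.

Suppose that $t>0$. We contradict this bound by showing, by induction on $n$, that the $n+1$
elements $x_{a,b}=\theta^ax\theta^b$ with $a+b=n$ are linearly independent. This is clear
for $n=0$.

For $u\in B$, let $\theta\otimes\partial(u)$ and $\partial'(u)\otimes\theta$ be the
components of $\Delta(u)$ in $B_i\otimes B$ and $B\otimes B_i$. Put
$\langle a\rangle=\sum_{0\leq k<a}q^{-2k}$. Expanding
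$\Delta(\theta)^a\Delta(x)\Delta(\theta)^b$ gives
\begin{align*}
\partial(x_{a,b})&=\langle a\rangle\,x_{a-1,b}+q^{-2a-t}\langle b\rangle\,x_{a,b-1},\\
\partial'(x_{a,b})&=q^{-2b-t}\langle a\rangle\,x_{a-1,b}+\langle b\rangle\,x_{a,b-1}.
\end{align*}
Apply $\partial$ and $\partial'$ to a relation $\sum_a z_ax_{a,n-a}=0$. By the induction
hypothesis, whenever $a+b=n-1$ we have
\[
\begin{pmatrix}1&q^{-2a-t}\\ q^{-2b-t}&1\end{pmatrix}
\begin{pmatrix}\langle a+1\rangle z_{a+1}\\ \langle b+1\rangle z_a\end{pmatrix}=0.
\]
The determinant $1-q^{-2(n-1+t)}$ is non-zero, so all $z_a$ vanish.
\end{proof}

\begin{prop}\label{rigidity}
Any admissible ideal $\mc N$ is equal to $\mc I$.
\end{prop}

\begin{proof}
First we show that $B$ has no non-zero primitive element of weight $\nu$ with $|\nu|\geq2$.
If it had one, Lemma~\ref{antipode} would give
\begin{equation}\label{signs}
0=\sum_{i\neq m}\nu_i(\nu\bullet i-2)+\nu_m(\nu\bullet m).
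\end{equation}
Here $\nu\bullet m\leq0$ by the definition of the pairing, and $\nu\bullet i-2<0$ by
Lemma~\ref{inequality}. So $\nu_i=0$ for all $i\neq m$. But then $B_\nu=0$, because
$\theta_m^2\in\mc N$.

Now we prove $\mc N_\nu=\mc I_\nu$ by induction on $|\nu|$. Both are zero if $|\nu|\leq1$.
Let $|\nu|\geq2$ and $x\in\f'_\nu$. By \eqref{adjoint}, $x\in\mc I$ if and only if, for all
non-zero $\mu,\mu'$, the component of $\Delta(x)$ in $\f'_\mu\otimes\f'_{\mu'}$ lies in the
radical $\mc I_\mu\otimes\f'_{\mu'}+\f'_\mu\otimes\mc I_{\mu'}$. By the induction hypothesis
this says that the image of $x$ in $B$ is primitive. By the first paragraph, that is
equivalent to $x\in\mc N$.
\end{proof}

\section{Negative dg algebras and their Grothendieck groups}
\label{dgalgebras}

\subsection{Negative dg algebras and simple modules}

Fix a field $\Bbbk$. A graded vector space is \emph{Laurentian} if it is finite-dimensional
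in each degree and zero in sufficiently negative degrees. Let
$A=\oplus_{a,b\in\Z}A^{a,b}$ be a bigraded dg algebra, with differential of bidegree
$(1,0)$. We call $A$ \emph{negative Laurentian} if $A^{a,*}=0$ for $a>0$ and every $A^{a,*}$
is Laurentian. We assume this throughout the section. Tensor products, taken with the Koszul
sign rule in the first grading, preserve this property.

Let $D(A)$ be the derived category of bigraded dg modules, with cohomological shift $[1]$
and upward internal shift $\{1\}$. We write $\Hom$ for morphisms in $D(A)$; they preserve
both degrees. The compact objects form the smallest triangulated subcategory $D^c(A)$ that
contains all $A\{s\}$ and is closed under direct summands \cite[Section 5.3]{Ke}. Its
Grothendieck group $K_0(A)$ is an $\mc A$-module, with $q[M]=[M\{1\}]$. Any idempotent
$e\in A^{0,0}$ is closed, the dg module $Ae$ is compact, and
\begin{equation}\label{homfromAe}
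\Hom(Ae,M)=eH^{0,0}(M).
\end{equation}

Let $\overline A=H^0(A)=A^{0,*}/d(A^{-1,*})$. Through the projection $A\to\overline A$,
graded $\overline A$-modules are dg $A$-modules. A non-zero Laurentian $\overline A$-module
has a finite-dimensional simple graded quotient, because its elements of sufficiently large
degree generate a proper submodule of finite codimension. In particular, simple graded
$\overline A$-modules are finite-dimensional.

In the finite-dimensional algebra $A^{0,0}$ the identity is a finite sum of primitive
idempotents $e$. Each graded projective module $A^{0,*}e$ has a local endomorphism ring, and
hence a unique simple quotient. So there are finitely many simple graded
$\overline A$-modules $L_1,\dots,L_r$ up to isomorphism and shift. Moreover, for each $b$
some module $X_b$ of the form $Ae\{t\}$ satisfies
\begin{equation}\label{orthogonal}
\Hom(X_b,L_c[j]\{s\})\cong
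\begin{cases}\End(L_b)&\text{if }(c,j,s)=(b,0,0),\\0&\text{otherwise.}\end{cases}
\end{equation}
We call $A$ \emph{split} if each division algebra $\End(L_b)$ is $\Bbbk$.

\subsection{The Grothendieck group}

Let $M$ be compact. Then $H^a(M)$ is Laurentian for all $a$ and zero for $a\gg0$, and
\[
\rho(M)=\sum_{c,j,s}\dim\Hom(M,L_c[j]\{s\})
\]
is finite. Indeed, these properties hold for $M=A$ and pass to shifts, cones and summands.
So we can define $\mc A$-linear maps $\lambda_c\colon K_0(A)\to\mc A$ by
\[
\lambda_c[M]=\sum_{j,s}(-1)^jq^s\dim\Hom(M,L_c[j]\{s\}).
\]
By \eqref{homfromAe},
\begin{equation}\label{lambda}
\lambda_c[Ae]=\sum_s q^{-s}\dim(eL_c)^s.
\end{equation}

\begin{prop}\label{K0}
Let $A$ and $A'$ be split negative Laurentian dg algebras.
\begin{enumerate}
\item The map $(\lambda_1,\dots,\lambda_r)\colon K_0(A)\to\mc A^r$ is an isomorphism.
\item The tensor product induces an isomorphism
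$K_0(A)\otimes_{\mc A}K_0(A')\to K_0(A\otimes A')$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\lambda_c[X_b]=\delta_{b,c}$, it is enough to show that each $[M]$ lies in the
$\mc A$-span of the $[X_b]$. We use induction on $\rho(M)$, and may assume $M\neq0$. After
shifting $M$ in both gradings, we may also assume that $H^a(M)=0$ for $a>0$ and that
$H^0(M)$ surjects onto some $L_b$. As $A$ is negative,
$M^{<0,*}\oplus\ker(d|_{M^{0,*}})$ is a dg submodule of $M$. It is quasi-isomorphic to $M$
and maps onto $H^0(M)$. This gives a morphism $g\colon M\to L_b$ which is surjective on
$H^0$.

By \eqref{homfromAe} there is $f\colon X_b\to M$ with $gf\neq0$. By \eqref{orthogonal}, all
the maps
\[
f^*\colon\Hom(M,L_c[j]\{s\})\to\Hom(X_b,L_c[j]\{s\})
\]
are then surjective. The long exact sequence shows that the cone $M'$ of $f$ has
$\rho(M')=\rho(M)-1$. Since $[M]=[X_b]+[M']$, the induction is complete.

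(2) We have $\overline{A\otimes A'}=\overline A\otimes\overline{A'}$. The simple modules of
the two factors are finite-dimensional with endomorphism ring $\Bbbk$. So the simple modules
of the tensor product are, up to shift, the $L_b\otimes L'_c$, and $A\otimes A'$ is split.
By \eqref{lambda}, the isomorphism of part (1) for $A\otimes A'$ takes the classes
$[X_b\otimes X'_c]$ to the standard basis.
\end{proof}

\section{Dg algebras $R(\nu)$}
\label{Rnu}

\subsection{The algebra $R(\nu)$}

Let $\nu\in\N[I]$ have height $n$, and let $\Seq(\nu)$ be the set of sequences
$\bi=(i_1,\dots,i_n)$ of weight $\nu$. The symmetric group $\mf S_n$, with simple
transpositions $s_k$ and length function $\ell$, acts on it by permuting positions. Put
\[
Q_{ij}(u,v)=\begin{cases}0&\text{if } i=j,\\
(1-\delta_{i,m})u+(1-\delta_{j,m})v&\text{if }|i-j|=1,\\
1&\text{if }|i-j|>1.\end{cases}
\]
The $\Bbbk$-algebra $R(\nu)$ of \cite{KS} has generators $e(\bi)$ for $\bi\in\Seq(\nu)$,
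dots $y_1,\dots,y_n$, and crossings $\psi_1,\dots,\psi_{n-1}$. The relations are as follows.
\begin{enumerate}
\item[(R1)] The $e(\bi)$ are orthogonal idempotents with sum $1$, the $y_k$ commute with
them and with each other, and $\psi_ke(\bi)=e(s_k\bi)\psi_k$.
\item[(R2)] $y_ke(\bi)=0$ if $i_k=m$.
\item[(R3)] $\psi_ky_l=y_l\psi_k$ if $l\neq k,k+1$. Both
$(y_k\psi_k-\psi_ky_{k+1})e(\bi)$ and $(\psi_ky_k-y_{k+1}\psi_k)e(\bi)$ equal $e(\bi)$ if
$i_k=i_{k+1}\neq m$, and are zero otherwise.
\item[(R4)] $\psi_k^2e(\bi)=Q_{i_k,i_{k+1}}(y_k,y_{k+1})e(\bi)$.
\item[(R5)] $\psi_k\psi_le(\bi)=\pm\psi_l\psi_ke(\bi)$ if $|k-l|>1$, with the minus sign
exactly when $i_k=i_{k+1}=i_l=i_{l+1}=m$.
\item[(R6)] $(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(\bi)$ equals $e(\bi)$ if
$i_k=i_{k+2}\neq m$ and $|i_k-i_{k+1}|=1$, and is zero otherwise.
\end{enumerate}
(The condition $\neq m$ in (R3) is made explicit in the graphical presentation of
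\cite[Section 4.2]{KS}.) We think of $e(\bi)$ as $n$ strands colored by $\bi$, and call the
strands of color $m$ \emph{fermionic}.

The elements $e(\bi)$, $y_ke(\bi)$ and $\psi_ke(\bi)$ have bidegrees $(0,0)$, $(0,2)$ and
$(-\delta_{i_k,m}\delta_{i_{k+1},m},\,-i_k\bullet i_{k+1})$. The differential is given by
\begin{equation}\label{differential}
d(\psi_ke(\bi))=e(\bi)\qquad\text{if } i_k=i_{k+1}=m,
\end{equation}
and vanishes on the other homogeneous generators. Set $P_\bi=R(\nu)e(\bi)$.

\subsection{A basis of $R(\nu)$}

Choose any reduced expression for each $w\in\mf S_n$, and let $\psi_w$ be the corresponding
product of crossings. Consider the monomials
\begin{equation}\label{monomials}
y_1^{a_1}\cdots y_n^{a_n}\,e(\bi)\,\psi_w,\qquad a_k\in\N,\quad\bi\in\Seq(\nu),\quad
w\in\mf S_n.
\end{equation}

Let $\mc H(\nu)$ be the algebra obtained by omitting (R2), the condition $\neq m$ in (R3),
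and the minus sign in (R5). The divided difference of $Q_{ij}$ in its first variable is $1$
if $|i-j|=1$ and $i\neq m$, and is $0$ otherwise, in agreement with (R6). So $\mc H(\nu)$ is
the ordinary quiver Hecke algebra of the matrix $(Q_{ij})$; Rouquier's generators are
$x_k=y_k$ and $\tau_k=-\psi_k$. The basis theorem for these algebras says that, for any
matrix of polynomials with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$, the monomials
\eqref{monomials} form a basis. See \cite[Theorem 3.7]{Ro1} and \cite[Section 3.2]{Ro2}.

\begin{prop}\label{basis}
The monomials \eqref{monomials} in which $a_k=0$ whenever $i_k=m$ form a basis of $R(\nu)$.
A product of generators with $l$ crossings is a linear combination of basis elements with
$\ell(w)\leq l$. In particular, $R(\nu)$ is negative Laurentian.
\end{prop}

\begin{proof}
Modulo products with fewer crossings, dots slide through crossings, the braid relations
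hold up to sign, and $\psi_k^2=0$. Spanning and the second statement follow by induction on
the number of crossings.

Let $C$ be the Clifford algebra of the quadratic form $\sum_at_a^2-\sum_at_at_{a+1}$ on
$\Bbbk^n$. It is non-zero, and its generators satisfy
\[
\sigma_a^2=1,\qquad\sigma_a\sigma_{a+1}+\sigma_{a+1}\sigma_a=-1,\qquad
\sigma_a\sigma_b=-\sigma_b\sigma_a\quad(|a-b|>1).
\]
Hence $\sigma_a\sigma_{a+1}\sigma_a=-\sigma_a-\sigma_{a+1}=\sigma_{a+1}\sigma_a\sigma_{a+1}$.

Define a map from $R(\nu)$ to the ordinary tensor product $\mc H(\nu)\otimes C$ as follows.
A dot on a fermionic strand goes to $0$. A crossing $\psi_ke(\bi)$ of the $a$-th and
$(a+1)$-st fermionic strands, counted from the left, goes to $\psi_ke(\bi)\otimes\sigma_a$.
Any other generator $g=e(\bi)$, $y_ke(\bi)$ or $\psi_ke(\bi)$ goes to $g\otimes1$. Relations
(R1)--(R4) are clearly preserved, and the $\sigma_a$ supply the sign in (R5). In (R6), the
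two terms on the left acquire the same factor in $C$. This factor is $1$ unless at least two
of the three strands are fermionic, and in that case the right side is zero. So the map is a
homomorphism. It sends the proposed basis elements to distinct basis elements of
$\mc H(\nu)$ tensored with units of $C$, so they are linearly independent.
\end{proof}

\subsection{Induction and restriction}

Let $\nu=\nu'+\nu''$. Placing strands side by side gives a homomorphism of dg algebras
$R(\nu')\otimes R(\nu'')\to R(\nu)$, which takes the identity to an idempotent
$1_{\nu',\nu''}$. Derived induction along it takes $P_\bi\otimes P_\bj$ to $P_{\bi\bj}$, and
therefore preserves compact objects. Restriction is the functor
$\Res_{\nu',\nu''}M=1_{\nu',\nu''}M$.

For $U\subset\{1,\dots,n\}$ with complement $U^c$, let $\bi_U$ be the subsequence of $\bi$
in the positions $U$. Let $\chi_U(\bi)$ be the product of $\chi(i_a,i_b)$ over all $a<b$
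with $a\in U^c$ and $b\in U$. By the definition of $\Delta$,
\begin{equation}\label{coproduct}
\Delta(\theta_\bi)=\sum_U\chi_U(\bi)\,\theta_{\bi_U}\otimes\theta_{\bi_{U^c}}.
\end{equation}

\begin{prop}\label{restriction}
Restriction preserves compact objects, and
\[
[\Res_{\nu',\nu''}P_\bi]=\sum_{U\,:\;\bi_U\in\Seq(\nu')}\chi_U(\bi)\,
[P_{\bi_U}\otimes P_{\bi_{U^c}}].
\]
\end{prop}

\begin{proof}
Let $w_U$ be the permutation that moves $U$ to the first $|\nu'|$ positions and is
increasing on $U$ and on $U^c$. It is the shortest element of the coset
$(\mf S_{|\nu'|}\times\mf S_{|\nu''|})w_U$. Apply Proposition~\ref{basis} with reduced
expressions adapted to these cosets. It shows that, without the differential,
$\Res_{\nu',\nu''}P_\bi$ is a direct sum of shifted copies of the
$P_{\bi_U}\otimes P_{\bi_{U^c}}$, generated by the elements $\psi_{w_U}e(\bi)$.

The differential removes a crossing, so $d(\psi_{w_U}e(\bi))$ lies in the sum of the
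summands $V$ with $\ell(w_V)<\ell(w_U)$. Ordering the summands by length therefore gives a
finite filtration by dg submodules, whose subquotients are these shifted dg modules. If
$\psi_{w_U}e(\bi)$ has bidegree $(a,b)$, then $(-1)^aq^b=\chi_U(\bi)$. Thus
$\Res_{\nu',\nu''}P_\bi$ is compact and has the stated class. The $P_\bi$ generate
$D^c(R(\nu))$, so restriction preserves all compact objects.
\end{proof}

\section{Main theorem}
\label{maintheorem}

\subsection{Runs and divided powers}

For $i\neq m$, the algebra $R(ni)$ is the nil-Hecke algebra. It is a matrix algebra over the
ring $\Sym_n$ of symmetric polynomials in $y_1,\dots,y_n$. More precisely, if $w_0$ is the
longest permutation, then $e_n=\psi_{w_0}y_1^{n-1}y_2^{n-2}\cdots y_{n-1}$ is an idempotent
with $e_nR(ni)e_n=\Sym_ne_n$. The regular module is a direct sum of shifts of
$R(ni)e_n\{-\binom n2\}$, with graded multiplicity $[n]!$. See \cite[Section 2.2]{KL} or
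\cite[Section 2.2]{Ro2}. Note also that $R(m)=\Bbbk$, where we put $e_1=1$.

Write $\bi\in\Seq(\nu)$ as $j_1^{n_1}\cdots j_h^{n_h}$ with $n_a\geq1$ and
$j_a\neq j_{a+1}$. We call the corresponding intervals of positions the \emph{runs} of
$\bi$, and $(n_1,\dots,n_h)$ its \emph{shape}. Let $N_\bi\subset e(\bi)R(\nu)e(\bi)$ be the
image of $R(n_1j_1)\otimes\cdots\otimes R(n_hj_h)$.

If $\bi$ has no two adjacent entries equal to $m$, let $\widetilde e(\bi)\in N_\bi$ be the
image of $e_{n_1}\otimes\cdots\otimes e_{n_h}$, and put
$\widetilde P_\bi=R(\nu)\widetilde e(\bi)\{-\sum_a\binom{n_a}2\}$. Then $P_\bi$ is a direct
sum of shifts of $\widetilde P_\bi$, and
\begin{equation}\label{divided}
[P_\bi]=[n_1]!\cdots[n_h]!\,[\widetilde P_\bi].
\end{equation}

Fix a total order on $\Seq(\nu)$ such that $\bj>\bi$ whenever the shape of $\bj$ is
lexicographically greater than the shape of $\bi$. Let $R_{>\bi}$ be the two-sided ideal of
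$R(\nu)$ generated by the $e(\bj)$ with $\bj>\bi$.

\begin{lemma}\label{runs}
$e(\bi)R(\nu)e(\bi)\subset N_\bi+R_{>\bi}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{basis}, it is enough to find, for each $w$ with $w\bi=\bi$, one reduced
expression for which $\psi_we(\bi)$ lies in $N_\bi$ or in $R_{>\bi}$. If $w$ preserves every
run, then $\psi_we(\bi)\in N_\bi$.

Otherwise, suppose that the $a$-th run is the first one not preserved by $w$, and that it
ends at position $p$. Let $t$ be the least position with $t>p$ and $w(t)\leq p$. The earlier
runs are preserved, so $w(t)$ lies in the $a$-th run, and hence $i_t=j_a$. By the choice of
$t$, we have $w(k)>p\geq w(t)$ for $p<k<t$. That is, the strand starting at $t$ crosses all
the strands starting at $p+1,\dots,t-1$, and we may perform these crossings first. Thus
$w=w'u$ with $\ell(w)=\ell(w')+\ell(u)$, where $u=s_{p+1}\cdots s_{t-1}$ moves position $t$
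to position $p+1$.

The sequence $u\bi$ has the same first $a-1$ runs as $\bi$, and a longer $a$-th run. So
$u\bi>\bi$, and $\psi_{w'}\psi_ue(\bi)=\psi_{w'}e(u\bi)\psi_u$ lies in $R_{>\bi}$.
\end{proof}

\begin{prop}\label{monomialbasis}
The dg algebra $R(\nu)$ is split, and $K_0(R(\nu))$ has an $\mc A$-basis consisting of some
of the classes $[\widetilde P_\bi]$.
\end{prop}

\begin{proof}
Let $L_1,\dots,L_r$ be the simple graded $\overline{R(\nu)}$-modules up to shift. Let
$\bi_b$ be the largest sequence with $e(\bi_b)L_b\neq0$. By \eqref{differential}, it has no
two adjacent entries equal to $m$. Put $e=\widetilde e(\bi_b)$. Since $P_{\bi_b}$ is a sum
of shifts of $R(\nu)e$, we have $eL_b\neq0$.

The action on $L_b$ factors through the quotient $T$ of $\overline{R(\nu)}$ by the image of
$R_{>\bi_b}$. By Lemma~\ref{runs}, $eTe$ is a quotient of $eN_{\bi_b}e$, and hence of a
tensor product of rings of symmetric polynomials. So $eTe$ is non-negatively graded with
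degree zero part $\Bbbk$, and its only simple graded module is $\Bbbk$, up to shift.

As for any idempotent in any graded algebra, $L\mapsto eL$ is a bijection from isomorphism
classes of simple graded $T$-modules with $eL\neq0$ to those of simple graded
$eTe$-modules. This has two consequences. First, $\dim eL_b=1$, so $\End(L_b)=\Bbbk$ and
$R(\nu)$ is split. Second, $\bi_b$ determines $L_b$ up to shift, so the sequences
$\bi_1,\dots,\bi_r$ are distinct.

By \eqref{lambda}, $\lambda_c[\widetilde P_{\bi_b}]$ is zero if $\bi_b>\bi_c$, and is a power
of $q$ if $b=c$. This triangular matrix is invertible over $\mc A$. By
Proposition~\ref{K0}(1), the classes $[\widetilde P_{\bi_b}]$ form a basis.
\end{proof}

\subsection{Serre relations}

\begin{prop}\label{serre}
The following hold in the Grothendieck groups.
\begin{enumerate}
\item $[P_{mm}]=0$.
\item $[P_{ij}]=[P_{ji}]$ if $|i-j|>1$.
\item $[2][P_{iji}]=[P_{iij}]+[P_{jii}]$ if $|i-j|=1$ and $i\neq m$.
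\end{enumerate}
\end{prop}

\begin{proof}
The module $P_{mm}$ is acyclic by \eqref{differential}. If $|i-j|>1$, then right
multiplication by $\psi_1$ is an isomorphism $P_{ij}\to P_{ji}$.

For (3), the algebra $R=R(2i+j)$ has zero differential. Put
\begin{align*}
\alpha&=\psi_2\psi_1e(iji),&\beta&=\psi_1\psi_2y_2e(jii),\\
\alpha'&=\psi_1\psi_2e(iji),&\beta'&=-\psi_2\psi_1y_1e(iij).
\end{align*}
On two strands of color $i$ we have $\psi_k^2=0$ and
$\psi_ky_k\psi_k=\psi_k=-\psi_ky_{k+1}\psi_k$. On strands of colors $i$ and $j$, in either
order, we have $\psi_k^2=y_k+y_{k+1}$; when $j=m$ this uses (R2). These identities give
\begin{align*}
\alpha\beta&=\widetilde e(jii),&\alpha\beta\alpha&=\alpha,&
\beta\alpha&=\psi_1\psi_2\psi_1e(iji),\\
\alpha'\beta'&=\widetilde e(iij),&\alpha'\beta'\alpha'&=\alpha',&
\beta'\alpha'&=-\psi_2\psi_1\psi_2e(iji).
\end{align*}
So $\beta\alpha$ and $\beta'\alpha'$ are idempotents in $e(iji)Re(iji)$, and their sum is
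$e(iji)$ by (R6). The elements $\alpha$ and $\alpha'$ have internal degree $-1$, and right
multiplication by them gives isomorphisms $\widetilde P_{jii}\cong R\beta\alpha$ and
$\widetilde P_{iij}\cong R\beta'\alpha'$. Hence
$P_{iji}\cong\widetilde P_{jii}\oplus\widetilde P_{iij}$, and (3) follows from
\eqref{divided}.
\end{proof}

\subsection{Identification of the Grothendieck group with $\f$}

Put
\[
K_{\mc A}=K_0(\oplus_\nu R(\nu))=\bigoplus_\nu K_0(R(\nu)),\qquad
K=\Q(q)\otimes_{\mc A}K_{\mc A}.
\]
By Propositions~\ref{monomialbasis} and~\ref{K0}(2), $K_{\mc A}$ is a free $\mc A$-module,
and
\[
K_0(R(\nu')\otimes R(\nu''))=K_0(R(\nu'))\otimes_{\mc A}K_0(R(\nu'')).
\]
So induction defines a product on $K_{\mc A}$ and on $K$, and the sum of the functors
$\Res_{\nu',\nu''}$ defines a coproduct $[\Res]$.

\begin{theorem}\label{main}
The assignment $\theta_\bi\mapsto[P_\bi]$ defines an isomorphism of twisted bialgebras
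$\gamma\colon\f\to K$.
\end{theorem}

\begin{proof}
Let $\gamma'\colon\f'\to K$ be the linear map with $\gamma'(\theta_\bi)=[P_\bi]$. It
preserves weights, and it preserves products because $[P_\bi][P_\bj]=[P_{\bi\bj}]$. By
\eqref{coproduct} and Proposition~\ref{restriction},
\begin{equation}\label{intertwine}
[\Res]\circ\gamma'=(\gamma'\otimes\gamma')\circ\Delta.
\end{equation}
By Proposition~\ref{monomialbasis} and \eqref{divided}, $\gamma'$ is surjective.

We claim that $\mc N=\ker\gamma'$ is admissible. If $|\nu|\leq1$, then $R(\nu)$ is $\Bbbk$ or
$\Bbbk[y_1]$ with zero differential, and its class is non-zero by \eqref{lambda}. So $\mc N$
is zero in heights $0$ and $1$. It contains the Serre elements by Proposition~\ref{serre}.
Finally, \eqref{intertwine} gives
\[
\Delta(\mc N)\subset\ker(\gamma'\otimes\gamma')=\mc N\otimes\f'+\f'\otimes\mc N.
\]
By Proposition~\ref{rigidity}, $\mc N=\mc I$. So $\gamma'$ induces a bijection
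$\gamma\colon\f\to K$ that respects weights, products and coproducts. In particular, $K$
satisfies the axioms of a twisted bialgebra.
\end{proof}

\begin{corollary}
The map $\gamma$ restricts to an isomorphism ${}_{\mc A}\f\to K_{\mc A}$ of twisted
bialgebras over $\mc A$.
\end{corollary}

\begin{proof}
In $\f$ we have $\theta_m^2=0$ and $\theta_i^{(a)}\theta_i^{(b)}\in\mc A\,\theta_i^{(a+b)}$.
So ${}_{\mc A}\f$ is spanned by the monomials $\theta_{j_1}^{(n_1)}\cdots\theta_{j_h}^{(n_h)}$
with $n_a\geq1$, $j_a\neq j_{a+1}$, and $n_a=1$ whenever $j_a=m$. By \eqref{divided}, their
images are the classes $[\widetilde P_\bi]$. These span $K_{\mc A}$ by
Proposition~\ref{monomialbasis}.
\end{proof}

The next corollary shows that the theorem also holds if $\mc U_q^+(\mf{gl}(m|1))$ is defined
by generators and relations.

\begin{corollary}\label{presentation}
The ideal $\mc I$ is generated by the Serre elements \eqref{serreelements}.
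\end{corollary}

\begin{proof}
Each Serre element $z$ lies in $\ker\gamma'=\mc I$, so
$\Delta(z)\in\mc I\otimes\f'+\f'\otimes\mc I$. The radical is zero in height $1$. For
$i\neq m$ and $|i-j|=1$ it is also zero in the weights $2i$ and $i+j$, where the Gram
determinants are $(1+q^{-2})(\theta_i,\theta_i)^2$ and
$(1-q^2)(\theta_i,\theta_i)^2(\theta_j,\theta_j)^2$. Hence $\Delta(z)=z\otimes1+1\otimes z$.
The ideal generated by the Serre elements is therefore admissible, and
Proposition~\ref{rigidity} applies.
\end{proof}

\begin{remark}
The argument does not extend as it stands to $\mf{gl}(2|2)$. There the two even simple roots
have squares $2$ and $-2$, so the terms in the analogue of \eqref{signs} can cancel. They do
cancel for the weight $\alpha_1+2\alpha_2+\alpha_3$. This is the weight of the additional
quartic Serre relation, whose categorification is posed as a problem at the end of
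\cite{KS}.
\end{remark}

\begin{thebibliography}{CHW}

\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider, \emph{A characterization of quantum
groups}, J. Reine Angew. Math. 577 (2004), 81--104, arXiv:math/0201095.

\bibitem[Bo]{Bo} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight
filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6
(2010), 387--504.

\bibitem[CHW]{CHW} S.~Clark, D.~Hill and W.~Wang, \emph{Quantum shuffles and quantum
supergroups of basic type}, arXiv:1310.7523.

\bibitem[Fa]{Fa} X.~Fang, \emph{On defining ideals and differential algebras of Nichols
algebras}, arXiv:1104.0973.

\bibitem[GK]{GK} O.~Gabber and V.~Kac, \emph{On defining relations of certain
infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981), 185--189.

\bibitem[Gr]{Gr} I.~Grojnowski, \emph{Affine $sl_p$ controls the representation theory of the
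symmetric group and related Hecke algebras}, arXiv:math/9907129.

\bibitem[GV]{GV} I.~Grojnowski and M.~Vazirani, \emph{Strong multiplicity one theorems for
affine Hecke algebras of type A}, Transform. Groups 6 (2001), 143--155.

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27
(1994), 63--102.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{How to categorify one-half of quantum $gl(1|2)$},
arXiv:1007.3517.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification
of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[KS]{KS} M.~Khovanov and J.~Sussan, \emph{A categorification of the positive half of
quantum $gl(m|1)$}, Trans. Amer. Math. Soc. 369 (2017), 1627--1664. Section numbers refer to
arXiv:1406.1676.

\bibitem[Kl1]{Kl1} A.~Kleshchev, \emph{Linear and projective representations of symmetric
groups}, Cambridge University Press, 2005.

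\bibitem[Kl2]{Kl2} A.~Kleshchev, \emph{Cuspidal systems for affine Khovanov--Lauda--Rouquier
algebras}, arXiv:1210.6556.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ros]{Ros} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133
(1998), 399--416.

\bibitem[Ro1]{Ro1} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Ro2]{Ro2} R.~Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra
Colloq. 19 (2012), 359--410, arXiv:1112.3619.

\bibitem[SV]{SV} B.~Sevenhant and M.~Van den Bergh, \emph{A relation between a conjecture of
Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra 160 (2001), 319--332.

\bibitem[Ya]{Ya} H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie
superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994),
15--87.

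\end{thebibliography}

\end{document}
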